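# Dynamic Tangled Derivative Logic of Chaotic Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A continuous map of an infinite metric space is chaotic, in the sense of Devaney, if it is topologically transitive and its periodic points are dense. Fernández-Duque and Montacute have named the axiomatisation of these systems as a goal for dynamic topological logic with the Cantor derivative.

We solve this problem for the full language, with derivative, tangled derivative, 'next' and 'henceforth'. Our calculus adds five axiom schemes and one auxiliary constant to the standard axioms. The constant is not needed for chaotic immersions, nor in the closure semantics, where two schemes suffice. Thus the logic of chaos is recursively enumerable, although it is undecidable. It coincides with the logic of systems that have a dense orbit and no isolated points, and it is complete for the rational numbers. We also axiomatise mixing chaos. In contrast, once the set of periodic points can be named exactly, no recursive axiomatisation exists.

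## 1 Introduction

When dough is stretched and folded repeatedly, every small patch of it is eventually carried to every region of the loaf. In the idealised model of this process, every patch also contains points that return exactly to their starting position. These two properties, *topological transitivity* and *density of periodic points*, form Devaney's definition of chaos [5]. On an infinite metric space they imply sensitive dependence on initial conditions [2].

Dynamic topological logic ($\mathbf{DTL}$) combines topological and temporal modalities in order to reason about such behaviour [1, 19]. Fernández-Duque and Montacute [13] axiomatised its version with the Cantor derivative, the tangled derivative and 'next' over metric spaces. The two spatial operators have the expressive power of the topological $\mu$-calculus [4, 16]. Their paper ends by proposing to add 'henceforth', with the specific aim of axiomatising the class of chaotic systems. We carry this out and prove the following.

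1. A calculus $\mathbf{Ch}$ with finitely many schemes is sound and complete for chaotic systems on metric spaces (Theorem 9.2). It uses a constant $\mathsf o$ for a dense invariant set on which the map is injective.
2. Calculi without this constant are complete for chaotic immersions, and for all chaotic systems in the closure semantics (Theorem 9.3).
3. The logic of chaos is recursively enumerable but undecidable. It equals the logic of systems with a dense orbit and no isolated points, so the periodic points in Devaney's definition have no further logical consequences (Corollary 9.4).
4. One more family of axioms yields the logic of mixing chaotic systems (Theorem 9.5).
5. If $\mathsf o$ is required to denote exactly the periodic points, then the logic is not recursively enumerable (Theorem 10.1).

The last result shows where the difficulty lies. Completeness proofs for $\mathbf{DTL}$ build paths of finite structures, which may grow along the way. A periodic orbit needs a path that closes up, and closed paths can encode halting computations. We therefore close orbits only in regions where the local structure is a single cluster. The main work is to find, inside the canonical model, a strongly connected family of structures that passes through all such regions.

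### 1.1 Recurrence in dynamic topological logic

Kremer and Mints [19] introduced 'henceforth' in order to express recurrence. Over arbitrary continuous maps their logic is undecidable [17], recursively enumerable [6] and not finitely axiomatisable [10]. Over homeomorphisms it is not recursively enumerable [18], so restricting the dynamics can destroy axiomatisability. Fernández-Duque [9] axiomatised the extension of $\mathbf{DTL}$ by the tangled closure. The derivative logic of scattered spaces was axiomatised in [12], and polyhedral systems are studied in [3].

Closest to our subject are the decidability of $\mathbf{DTL}$ over minimal systems [7], the treatment of minimality and Poincaré recurrence in an intuitionistic fragment [11], and Montacute's axiomatisation of a class of transitive non-deterministic systems [22]. To our knowledge, the logic of chaotic systems was not known to be recursively enumerable, even in the language of Kremer and Mints.

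We use Fine's final points [14], as is done in [13, 16]. Non-deterministic successor relations and simulation formulas come from [6, 9], and the use of Kruskal's theorem comes from [15, 17]. Sections 5–7 adapt these tools to our setting. Section 10 uses Mayr's idea of giving a faulty counter machine a fixed budget [21].

### 1.2 Outline

Sections 2 and 3 introduce the systems and their logics, and Section 4 gives examples. Section 5 presents the canonical model. Sections 6 and 7 extract finite structures from it, and Section 8 finds a recurrent core among them. Section 9 proves completeness. Section 10 proves the negative result, and Section 11 concludes.

## 2 Preliminaries

For a subset $A$ of a metric space $X$, we write $d(A)$ for its set of limit points and $c(A)=A\cup d(A)$ for its closure. The space is *crowded* if $d(X)=X$.

**Definition 2.1 (tangled derivative).** A finite non-empty family $\mathcal S$ of subsets of $X$ is *tangled in* $A$ if $A\subseteq d(S\cap A)$ for all $S\in\mathcal S$. The union of all such $A$ is $d^\infty(\mathcal S)$. The *tangled closure* $c^\infty(\mathcal S)$ is defined in the same way from $c$.

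The set $d^\infty(\mathcal S)$ is closed, and by [16],
$$c^\infty(\mathcal S)=c\big(\textstyle\bigcap\mathcal S\big)\cup d^\infty(\mathcal S).\tag{1}$$

**Definition 2.2 (chaotic system).** A *system* is a non-empty metric space $X$ with a continuous map $f\colon X\to X$. It is

- *transitive* if for all non-empty open $U,V$ there is $n\ge0$ with $f^n[U]\cap V\ne\varnothing$;
- *mixing* if for all such $U,V$ this holds for all sufficiently large $n$;
- *chaotic* if it is infinite and transitive, and its periodic points are dense;
- an *immersion* if $d(f^{-1}A)\subseteq f^{-1}d(A)$ for all $A$, as is the case when $f$ is injective.

**Definition 2.3 (skeleton).** A *skeleton* of a system is a set $O\subseteq X$ such that $f[O]\subseteq O$, the map $f$ is injective on $O$, and $O$ contains a dense set of periodic points or a dense orbit.

**Lemma 2.4.**

1. A chaotic system is crowded, and its periodic points form a skeleton.
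2. A crowded system with a dense orbit is transitive, and that orbit is a skeleton.
3. If $O$ is a skeleton of a crowded system, then every non-empty open $U$ contains a point of $O$ that visits $U$ infinitely often.

*Proof.* An isolated point of a chaotic system would be periodic. Its finite orbit would be dense by transitivity, so $X$ would be finite. Since $f$ permutes the periodic points, item 1 follows. In a crowded space, a dense set stays dense when finitely many points are removed. Hence a dense orbit has no repetitions and all its tails are dense. This gives items 2 and 3. ∎

If $\prec$ is a transitive relation, $\preceq$ denotes its reflexive closure. The *cluster* $C(a)$ of $a$ is $\{b:a\preceq b\preceq a\}$. A cluster is either *reflexive* or a single irreflexive point. We write $a\prec C$ if $a\prec b$ for the members $b$ of $C$, and $C<C'$ if $C'$ is strictly above $C$. A cluster is *maximal* if no cluster is strictly above it.

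## 3 Dynamic topological logics

The language is given by
$$\varphi::=p\mid\mathsf o\mid\neg\varphi\mid\varphi\wedge\varphi\mid\Diamond\varphi\mid\Diamond^\infty\Phi\mid{\bigcirc}\varphi\mid\mathsf G\varphi,$$
where $p$ is a variable and $\Phi$ is a finite non-empty set of formulas. Formulas without $\mathsf o$ are *pure*. We use the duals $\Box=\neg\Diamond\neg$ and $\mathsf F=\neg\mathsf G\neg$, and the abbreviations
$$\dot\Diamond\varphi=\varphi\vee\Diamond\varphi,\qquad \boxdot\varphi=\varphi\wedge\Box\varphi,\qquad \dot\Diamond^\infty\Phi=\dot\Diamond\textstyle\bigwedge\Phi\vee\Diamond^\infty\Phi,\qquad \mathsf E\varphi=\Diamond\mathsf F{\boxdot}\varphi .$$

**Definition 3.1 (semantics).** A *model* is a system together with a set $\|p\|\subseteq X$ for each variable and a set $\|\mathsf o\|\subseteq X$. The Boolean connectives are read as usual, and
$$\|\Diamond\varphi\|=d\|\varphi\|,\qquad \|\Diamond^\infty\Phi\|=d^\infty\{\|\varphi\|:\varphi\in\Phi\},$$
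$$\|{\bigcirc}\varphi\|=f^{-1}\|\varphi\|,\qquad \|\mathsf G\varphi\|=\textstyle\bigcap_{n\ge0}f^{-n}\|\varphi\|.$$
The *closure semantics* uses $c,c^\infty$ in place of $d,d^\infty$.

Our base logic is $\mathbf{K4DC}^\infty$ of [13] together with the usual axioms for $\mathsf G$. It consists of the normal modal logic $\mathbf{K4D}$ for $\Diamond$, modus ponens, necessitation for $\Box$, $\bigcirc$ and $\mathsf G$, and the following schemes.

- **Next:** $\neg{\bigcirc}\varphi\leftrightarrow{\bigcirc}\neg\varphi$ and ${\bigcirc}(\varphi\wedge\psi)\leftrightarrow{\bigcirc}\varphi\wedge{\bigcirc}\psi$
- **Fix:** $\Diamond^\infty\Phi\to\bigwedge_{\varphi\in\Phi}\Diamond(\varphi\wedge\Diamond^\infty\Phi)$
- **Ind:** $\boxdot\big(\theta\to\bigwedge_{\varphi\in\Phi}\Diamond(\varphi\wedge\theta)\big)\to(\theta\to\Diamond^\infty\Phi)$
- **C:** $\dot\Diamond{\bigcirc}\varphi\to{\bigcirc}\dot\Diamond\varphi$
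- **CTan:** $\dot\Diamond^\infty\{{\bigcirc}\varphi:\varphi\in\Phi\}\to{\bigcirc}\dot\Diamond^\infty\Phi$
- **Henceforth:** $\mathsf G(\varphi\to\psi)\to(\mathsf G\varphi\to\mathsf G\psi)$, $\ \mathsf G\varphi\leftrightarrow\varphi\wedge{\bigcirc}\mathsf G\varphi$ and $\mathsf G(\varphi\to{\bigcirc}\varphi)\to(\varphi\to\mathsf G\varphi)$

**Definition 3.2 (logics of chaos).** The logic $\mathbf{Ch}$ extends the base logic by the following schemes.

- **Tr:** $(\mathsf E\varphi\to\Box\mathsf E\varphi)\wedge(\mathsf E\varphi\leftrightarrow{\bigcirc}\mathsf E\varphi)$
- **Rec:** $\boxdot\varphi\to\Diamond(\mathsf o\wedge\mathsf{GF}{\boxdot}\varphi)$
- **Inv:** $\mathsf o\to{\bigcirc}\mathsf o$
- **Inj:** $\Diamond(\mathsf o\wedge{\bigcirc}\varphi)\to{\bigcirc}\Diamond\varphi$
- **Inj$^\infty$:** $\Diamond^\infty\{\mathsf o\wedge{\bigcirc}\varphi\}\to{\bigcirc}\Diamond^\infty\{\varphi\}$

The logic $\mathbf{ChI}$, over the pure language, is obtained by replacing $\mathsf o$ with $\top$. The logic $\mathbf{ChS4}$ is $\mathbf{ChI}$ together with **T:** $\varphi\to\Diamond\varphi$.

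In $\mathbf{ChI}$ the last two schemes become immersion axioms of [13]. In $\mathbf{ChS4}$ the last three are redundant, so this logic amounts to the calculus of [9] extended by Tr and Rec.

**Proposition 3.3 (soundness).** $\mathbf{Ch}$ is sound for crowded transitive systems in which $\mathsf o$ denotes a skeleton. $\mathbf{ChI}$ is sound for chaotic immersions. $\mathbf{ChS4}$ is sound for chaotic systems in the closure semantics.

*Proof.* The base logic is sound for crowded systems [13, 19], and together with T it is sound in the closure semantics [9].

If $\|\varphi\|$ has empty interior, then $\mathsf E\varphi$ is false everywhere. Otherwise $\|\mathsf F{\boxdot}\varphi\|$ is dense by transitivity, and $\mathsf E\varphi$ is true everywhere. This gives Tr. Rec follows from Lemma 2.4(3), applied to punctured neighbourhoods, and Inv is clear.

Let $O$ be the skeleton. Distinct points of $O$ converging to $x$ have distinct images converging to $f(x)$. Hence
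$$d(O\cap f^{-1}A)\subseteq f^{-1}d(A)\quad\text{for all }A,$$
which is Inj. If $\{O\cap f^{-1}A\}$ is tangled in $B$, the same inclusion for $A\cap f[B]$ shows that $\{A\}$ is tangled in $f[B]$. This is Inj$^\infty$. For immersions the inclusion holds with $O=X$. In the closure semantics it holds with $O=X$ and $c$ in place of $d$, by continuity. ∎

## 4 Applications to dynamical systems

**Example 4.1 (transitivity is not enough).** The shift on the eventually zero binary sequences is crowded and transitive. Let $p$ hold at the sequences that begin with $1$. Then $\|{\boxdot}p\|$ is non-empty, but $\mathsf{GF}{\boxdot}p$ holds nowhere. So Rec does not follow from transitivity.

**Example 4.2 (open sets do not collapse).** Let $\iota=p\wedge\Box\neg p$, which defines the isolated points of $\|p\|$. The pure formula $\neg{\boxdot}{\bigcirc}^n\iota$ is a theorem of $\mathbf{Ch}$. Indeed, Rec gives $\Diamond\mathsf o$, so $\boxdot{\bigcirc}^n\iota$ implies $\Diamond(\mathsf o\wedge{\bigcirc}^np)$. By Inv and Inj this implies ${\bigcirc}^n\Diamond p$, which contradicts ${\bigcirc}^n\iota$. The role of the constant is to make such arguments available for an unbounded number of steps.

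**Example 4.3 (complete spaces).** In a chaotic system, $\|{\bigcirc}^n\iota\|$ is nowhere dense. Otherwise $f^n$ would be constant on a non-empty open set, which contains infinitely many periodic points. By the Baire category theorem, $\Diamond\mathsf G\neg\iota$ is therefore valid on complete chaotic systems.

It is not valid on all chaotic systems. Let $w_n$ be a word containing every binary word of length $n$, and let $x_n=(0^n1w_n)^\omega$. The shift orbits of the $x_n$ together form a chaotic system. If $\|p\|=\{x_n:n\geq1\}$, then $\mathsf F\iota$ holds everywhere.

## 5 The canonical model

A *theory* is a set of formulas that contains the axioms of $\mathbf{Ch}$ and is closed under its rules. It need not be closed under substitution. A theory is *decisive* if it contains $\mathsf E\psi$ or $\neg\mathsf E\psi$ for every $\psi$.

**Lemma 5.1.** If $\varphi$ is consistent with a theory $\Lambda_0$, then it is consistent with a decisive theory $\Lambda\supseteq\Lambda_0$.

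*Proof.* Take a maximal $\Lambda_0$-consistent set $\Gamma\ni\varphi$. Let $\beta$ range over finite conjunctions of members of $\Gamma$ of the form $\mathsf E\psi$ or $\neg\mathsf E\psi$. By Tr and the transitivity axiom of $\mathbf{K4}$, the formulas $\beta\to\Box\beta$ and $\beta\to{\bigcirc}\beta$ are in $\Lambda_0$. Hence so is $\beta\to\mathsf G\beta$. It follows that $\Lambda=\{\chi:(\beta\to\chi)\in\Lambda_0\text{ for some }\beta\}$ is closed under the rules. It is decisive and is contained in $\Gamma$. ∎

Until the end of Section 8, $\vdash$ and consistency refer to a fixed consistent decisive theory $\Lambda$.

**Lemma 5.2 (recurrence).** If each of $\boxdot\psi_1,\dots,\boxdot\psi_n$ is consistent, then so is $\mathsf o\wedge\bigwedge_i\mathsf{GF}{\boxdot}\psi_i$.

*Proof.* Put $\alpha_i=\mathsf F{\boxdot}\psi_i$. The dual of C is ${\bigcirc}{\boxdot}\chi\to{\boxdot}{\bigcirc}\chi$, so $\vdash{\bigcirc}{\boxdot}\alpha_i\to\boxdot\alpha_i$. Also $\vdash\boxdot\psi_i\to\boxdot\alpha_i$. Temporal induction then gives $\vdash\alpha_i\to\boxdot\alpha_i$.

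In $\mathbf{K4D}$, $\boxdot\psi_i$ implies $\Diamond{\boxdot}\psi_i$, and so it implies $\mathsf E\psi_i=\Diamond\alpha_i$. Since $\Lambda$ is decisive, $\vdash\Diamond\alpha_i$.

If $\vdash\alpha'\to\Box\alpha'$ and $\vdash\Diamond\alpha'$, then $\vdash\alpha'\to\Diamond(\alpha'\wedge\alpha_i)$, and hence $\vdash\Diamond(\alpha'\wedge\alpha_i)$. By induction, $\alpha=\bigwedge_i\alpha_i$ satisfies $\vdash\Diamond\alpha$ and $\vdash\alpha\to\boxdot\alpha$. Rec now shows that $\mathsf o\wedge\mathsf{GF}\alpha$ is consistent, and this formula implies the required one. ∎

Let $W$ be the set of maximal consistent sets. Put $\Gamma\sqsubset\Delta$ if $\Box\varphi\in\Gamma$ always implies $\varphi\in\Delta$, and put $g(\Gamma)=\{\varphi:{\bigcirc}\varphi\in\Gamma\}$. Then $\sqsubset$ is transitive and serial, and $g$ maps $W$ to $W$. Members of one cluster contain the same formulas of the form $\Diamond\varphi$.

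**Lemma 5.3.** If $\Gamma\sqsubset\Delta$, then either $g(\Gamma)\sqsubset g(\Delta)$, or else $g(\Gamma)=g(\Delta)$ and $\mathsf o\notin\Delta$.

*Proof.* Let $\varphi\in g(\Delta)$. If $\mathsf o\in\Delta$, then Inj gives $\Diamond\varphi\in g(\Gamma)$. If there is $\chi\in g(\Delta)\setminus g(\Gamma)$, then C gives $\dot\Diamond(\varphi\wedge\chi)\in g(\Gamma)$, and again $\Diamond\varphi\in g(\Gamma)$. ∎

A cluster $K$ of $W$ is *$\theta$-final* if some member of $K$ contains $\theta$ and no member of a strictly higher cluster does. If $\Diamond\theta\in\Gamma$, then $\Gamma\sqsubset K$ for some $\theta$-final $K$ [14]. Indeed, by compactness, every chain in $\{\Delta\sqsupset\Gamma:\theta\in\Delta\}$ has an upper bound in this set, so Zorn's lemma applies. The $\top$-final clusters are the maximal ones, and they are reflexive.

We use two routine consequences of Fix and Ind. First, $\vdash\Diamond^\infty\Phi\leftrightarrow\Diamond\Diamond^\infty\Phi$. Second, $\vdash\Diamond^\infty\Phi'\to\Diamond^\infty\Phi$ whenever each member of $\Phi$ is provably implied by a member of $\Phi'$.

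**Definition 5.4 (tangled set).** A set $A\subseteq W$ *covers* $\Phi$ if each $\varphi\in\Phi$ belongs to some member of $A$. A non-empty set $A$ is *tangled* if, whenever it covers $\Phi$, every member of $A$ contains $\Diamond^\infty\Phi$.

Non-empty subsets of tangled sets are tangled.

**Lemma 5.5.**

1. Every reflexive $\theta$-final cluster is tangled.
2. Let $A$ be tangled. If $g[A]$ has at least two elements, or some member of $A$ contains $\mathsf o$, then $g[A]$ is tangled.

*Proof.* (1) Let $K$ be such a cluster, let $K$ cover $\Phi$, and let $\Gamma\in K$. Among the sets $\Delta\sqsupseteq\Gamma$, the formula $\eta=\dot\Diamond\theta$ belongs exactly to the members of $K$. Hence $\Gamma$ contains $\eta$ and $\boxdot(\eta\to\bigwedge_{\varphi\in\Phi}\Diamond(\varphi\wedge\eta))$. By Ind it contains $\Diamond^\infty\Phi$.

(2) Let $g[A]$ cover $\Phi$, and let $\Gamma\in A$. If $g[A]$ has at least two elements, it covers $\Phi'=\Phi\cup\{\chi,\neg\chi\}$ for some $\chi$. Since $A$ is tangled, CTan gives $\dot\Diamond^\infty\Phi'\in g(\Gamma)$. As $\bigwedge\Phi'$ is inconsistent, we get $\Diamond^\infty\Phi'\in g(\Gamma)$, and so $\Diamond^\infty\Phi\in g(\Gamma)$.

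Otherwise $g[A]$ is a singleton, and some member of $A$ contains $\mathsf o\wedge{\bigcirc}\bigwedge\Phi$. Then Inj$^\infty$ gives $\Diamond^\infty\{\bigwedge\Phi\}\in g(\Gamma)$, and so $\Diamond^\infty\Phi\in g(\Gamma)$. ∎

## 6 Finite diagrams

**Definition 6.1 (diagram).** A *diagram* is a finite transitive frame $\langle D,\prec\rangle$ with a map $h\colon D\to W$ such that $a\prec b$ implies $h(a)\sqsubset h(b)$, and $h[C]$ is tangled for every reflexive cluster $C$.

Every diagram has the following two properties.

- **(D1)** If $\psi\in h(b)$ for some $b\succ a$, then $\Diamond\psi\in h(a)$.
- **(D2)** If $h[C]$ covers $\Phi$ for some reflexive cluster $C\succ a$, then $\Diamond^\infty\Phi\in h(a)$.

Let $\Theta$ be a finite set of formulas that contains $\top$ and is closed under subformulas. The *$\Theta$-type* of $\Gamma\in W$ is $\Gamma\cap\Theta$.

**Definition 6.2 (saturation).** A diagram is *$\Theta$-saturated* if

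1. the converses of (D1) and (D2) hold for all $\Diamond\psi,\Diamond^\infty\Phi\in\Theta$, and
2. for every node $a$ there is a maximal cluster $C\succ a$ such that $h[C]$ realises the same $\Theta$-types as some maximal cluster of $W$.

Such a diagram is also saturated for every smaller choice of $\Theta$.

**Lemma 6.3.** Every diagram extends to a $\Theta$-saturated diagram.

*Proof.* For each cluster $K$ of $W$, fix a finite set $\mathrm{rep}(K)\subseteq K$ realising all $\Theta$-types that occur in $K$. For each $\theta\in\Theta$ such that the members of $K$ contain $\Diamond\theta$, fix a $\theta$-final cluster $K^\theta$ with $\Gamma\sqsubset K^\theta$ for $\Gamma\in K$.

Let $C$ be a cluster of the given diagram, with $h[C]\subseteq K$. Attach above $C$ a fresh copy of each $\mathrm{rep}(K^\theta)$. Then, above each new copy of a set $\mathrm{rep}(L)$, attach a fresh copy of each $\mathrm{rep}(L^\theta)$ with $L^\theta\ne L$, and continue recursively. A copy of $\mathrm{rep}(L)$ is made a reflexive cluster if $L$ is reflexive, and an irreflexive point otherwise. Finally take the transitive closure.

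The new clusters along a branch increase strictly in $W$, so no $\theta$ is used twice on a branch. Hence the result is finite. It is a diagram by Lemma 5.5(1).

If $L^\theta=L$, then $L$ is reflexive. So whenever $\theta\in\Theta$ and $\Diamond\theta\in h(a)$, we have $a\prec C'$ for a new copy $C'$ of $\mathrm{rep}(L)$, where $L$ is $\theta$-final. This gives the converse of (D1), and for $\theta=\top$ it gives condition 2.

For the converse of (D2), take $\theta=\Diamond^\infty\Phi$. By Fix, a member of $L$ containing $\theta$ has, for each $\varphi\in\Phi$, a successor containing $\varphi\wedge\theta$. That successor lies in $L$ by finality. Thus $L$ is reflexive and $\mathrm{rep}(L)$ covers $\Phi$. ∎

**Lemma 6.4 (image).** For every diagram $\langle D,\prec,h\rangle$ there is a diagram $\langle D,\prec',g\circ h\rangle$ such that, whenever $a\prec b$, either $a\prec'b$, or else $gh(a)=gh(b)$ and $\mathsf o\notin h(b)$.

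*Proof.* Put $a\prec'b$ if $a\prec b$, $gh(a)\sqsubset gh(b)$ and, in case $b\prec a$, the set $gh[C(a)]$ is tangled. This relation is transitive. Each of its reflexive clusters lies in a $\prec$-cluster whose image under $gh$ is tangled, so we have a diagram. If $a\prec b$ but not $a\prec'b$, the conclusion follows from Lemma 5.3 or from Lemma 5.5(2), according to which condition fails. ∎

## 7 Moments and simulations

Fix a finite set $\Sigma\ni\top,\mathsf o$ that is closed under subformulas. For $t\subseteq\Sigma$, let $\chi_t$ be the conjunction of the members of $t$ and the negations of the members of $\Sigma\setminus t$.

Fix also a *marker*, that is, a formula $\kappa$ with $\vdash\kappa\to\mathsf o$ and $\vdash\kappa\to{\bigcirc}\kappa$. We choose it in Section 8. Let $\Sigma^+$ be the closure of $\Sigma\cup\{\kappa\}$ under subformulas.

**Definition 7.1 (moment, state).** Given a $\Sigma^+$-saturated diagram, label each node $a$ by its *type* $\ell(a)=h(a)\cap\Sigma$, *mark* it if $\kappa\in h(a)$, and forget $h$. The labelled frame obtained is a *moment*.

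Take the disjoint union of one moment from each isomorphism class. The nodes of this countable frame are the *states*. A state $x$ *lies over* $\Gamma$ if its moment arises from some $\Sigma^+$-saturated diagram with $h(x)=\Gamma$.

By Lemma 6.3, some state lies over each $\Gamma\in W$. A maximal cluster of states is *terminal* if it has the same labels, meaning types together with marks, as some maximal cluster of $W$. For every state $x$ there is a terminal cluster $Z\succ x$. Terminal clusters are reflexive.

**Definition 7.2 (simulation, successor).** Let $\trianglelefteq$ be the largest relation on states such that $x\trianglelefteq y$ implies:

- $\ell(x)=\ell(y)$, and $y$ is marked if $x$ is;
- for each $x'\succ x$ there is $y'\succ y$ with $x'\trianglelefteq y'$.

Any relation with these two properties is a *simulation*. Let $\mapsto$ be the largest relation such that $x\mapsto y$ implies:

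- **(S1)** for ${\bigcirc}\psi\in\Sigma$, we have ${\bigcirc}\psi\in\ell(x)$ iff $\psi\in\ell(y)$;
- **(S2)** for $\mathsf G\psi\in\Sigma$, we have $\mathsf G\psi\in\ell(x)$ iff $\psi\in\ell(x)$ and $\mathsf G\psi\in\ell(y)$;
- **(S3)** $\mathsf o\in\ell(x)$ implies $\mathsf o\in\ell(y)$, and $y$ is marked if $x$ is;
- **(S4)** for each $x'\succ x$ there is $y'\succeq y$ with $x'\mapsto y'$, where $y'\succ y$ if $\mathsf o\in\ell(x')$.

A *path* is a sequence of states linked by $\mapsto$. We say that $x$ *reaches* $y$ if a path of positive length leads from $x$ to $y$.

**Lemma 7.3.**

1. If $x\trianglelefteq x_1\mapsto y_1\trianglelefteq y$, then $x\mapsto y$.
2. If $x$ lies over $\Gamma$, then $x\mapsto y$ for some $y$ over $g(\Gamma)$.

*Proof.* For item 1, the composite relation satisfies (S1)–(S4).

For item 2, take a diagram witnessing that $x$ lies over $\Gamma$. Apply Lemma 6.4 and saturate the result. Relate a node $b$ of the old moment to a node $a\in D$ of the new one if $a\preceq b$ and $gh(a)=gh(b)$. Conditions (S1)–(S3) hold because the new diagram sends $a$ to $g(h(b))$.

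For (S4), let $b'\succ b$, so that $a\prec b'$. If $a\prec'b'$, use the pair $(b',b')$. Otherwise Lemma 6.4 shows that $b'$ is related to $a$ and that $\mathsf o\notin\ell(b')$. So our relation is contained in $\mapsto$, and it relates $x$ to its copy over $g(\Gamma)$. ∎

**Lemma 7.4.** The relation $\trianglelefteq$ is a well-quasi-order.

*Proof.* Associate with $x$ the finite tree of all sequences $(x,C_1,\dots,C_n)$, where $n\ge0$ and $x\prec C_1<\dots<C_n$. Label the root by the label of $x$ and a special tag. Label any other node by the set of labels in $C_n$, together with the information whether $C_n$ is reflexive.

There are finitely many labels. By Kruskal's theorem [20], any infinite sequence of such trees contains one that embeds in a later one, preserving labels and the strict ancestor relation.

Let $e$ embed the tree of $x$ in the tree of $y$ in this way. It sends root to root. Relate $x$ to $y$. For each node $s$ other than the root, relate the members of the last cluster of $s$ to the equally labelled members of the last cluster of $e(s)$. This relation is a simulation. ∎

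**Lemma 7.5 (simulation formulas).** For each state $x$ there is a formula $\sigma_x$ such that $\sigma_x\in\Gamma$ iff $x\trianglelefteq y$ for some $y$ over $\Gamma$.

*Proof.* Work in the moment of $x$. Let $\beta_a$ be $\chi_{\ell(a)}\wedge\kappa$ if $a$ is marked, and $\chi_{\ell(a)}$ otherwise. By downward recursion on clusters, define
$$\rho_a=\beta_a\wedge\bigwedge_{C>C(a)}\tau_C,\qquad 
\tau_C=\begin{cases}\Diamond\rho_a&\text{if }C=\{a\}\text{ is irreflexive,}\\ \Diamond^\infty\{\rho_a:a\in C\}&\text{if }C\text{ is reflexive.}\end{cases}$$
Put $\sigma_a=\beta_a\wedge\bigwedge_{C\succ a}\tau_C$.

Suppose that $x\trianglelefteq y$, and let $h$ witness that $y$ lies over $\Gamma$. We show by downward induction on $C$ that $a\prec C$ and $a\trianglelefteq b$ imply $\tau_C\in h(b)$. This yields $\sigma_x\in\Gamma$.

By the induction hypothesis, $\rho_{a'}\in h(b')$ whenever $a'\in C$ and $a'\trianglelefteq b'$. If $C$ is irreflexive, (D1) finishes the argument. If $C$ is reflexive, consider the non-empty set of all $b'\succ b$ such that $a'\trianglelefteq b'$ for some $a'\in C$. Choose such a $b'$ whose cluster $B$ is as high as possible. For every $a''\in C$ there is $b''\succ b'$ with $a''\trianglelefteq b''$, and $b''\in B$ by the choice of $b'$. Thus $B$ is reflexive and $h[B]$ covers $\{\rho_{a''}:a''\in C\}$. Now (D2) applies.

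Conversely, let $\sigma_x\in\Gamma$. Take a diagram with $h(y)=\Gamma$ that is saturated for $\Sigma^+$ together with the subformulas of all the $\sigma_a$. We claim that $\{(a,b):\sigma_a\in h(b)\}$ is a simulation. Let $\sigma_a\in h(b)$ and $a'\succ a$. Then $\tau_{C(a')}\in h(b)$, so saturation gives $b'\succ b$ with $\rho_{a'}\in h(b')$. If $a'$ is reflexive, we may take $b'$ in a reflexive cluster whose image covers $\{\rho_{a''}:a''\in C(a')\}$, and then also $\tau_{C(a')}\in h(b')$. In both cases $\sigma_{a'}\in h(b')$. ∎

**Corollary 7.6.** If a set $R$ of states is upward closed under $\trianglelefteq$, there is a formula $\theta_R$ such that $\theta_R\in\Gamma$ iff some state of $R$ lies over $\Gamma$.

*Proof.* By Lemma 7.4, $R$ is the upward closure of a finite set $R_0$. Take $\theta_R=\bigvee_{x\in R_0}\sigma_x$. ∎

**Lemma 7.7 (reachability).** Let $\psi$ be any formula. If $x$ lies over $\Gamma$ and ${\bigcirc}\mathsf F\psi\in\Gamma$, then $x$ reaches a state lying over some $\Delta\ni\psi$.

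*Proof.* The set $R$ of states that $x$ reaches is upward closed by Lemma 7.3(1). By Lemma 7.3(2), we have $\theta_R\in g(\Gamma)$ and $\vdash\theta_R\to{\bigcirc}\theta_R$. Hence $\mathsf G\theta_R\in g(\Gamma)$, and so $\mathsf F(\theta_R\wedge\psi)\in g(\Gamma)$. Therefore $\theta_R\wedge\psi$ is consistent. ∎

An infinite path $(x_i)$ is *realising* if, whenever $\mathsf G\psi\in\Sigma\setminus\ell(x_i)$, there is $j\ge i$ with $\psi\notin\ell(x_j)$. By (S2), a path with a realising tail is realising.

**Corollary 7.8.** If $\mathsf G\psi\in\Sigma\setminus\ell(x)$, then $x$ equals or reaches a state whose type omits $\psi$. Every state begins a realising path.

*Proof.* The first claim follows from Lemma 7.7. For the second, run cyclically through the formulas $\mathsf G\psi\in\Sigma$. At each turn, extend the path by one step. Then, if $\mathsf G\psi$ is missing from the last type, extend it further to a state that omits $\psi$. By (S2), a missing $\mathsf G\psi$ stays missing as long as $\psi$ is present, so the path is realising. ∎

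## 8 The recurrent core

We want marked states to reach every terminal cluster. The labels of a terminal cluster depend on the marker, so this requirement is circular. We resolve the circularity by refining the marker until the terminal labels repeat.

Put $\kappa_0=\mathsf o$. Given $\kappa_i$, the *$i$-profile* of a maximal cluster $K$ of $W$ is the pair $(A,M)$, where
$$A=\{\Gamma\cap\Sigma:\Gamma\in K\},\qquad M=\{\Gamma\cap\Sigma:\kappa_i\in\Gamma\in K\}.$$
Let $P_i$ be the set of all $i$-profiles, and define
$$\omega_i(A,M)=\boxdot\Big(\bigvee_{t\in A}\chi_t\wedge\Big(\kappa_i\to\bigvee_{t\in M}\chi_t\Big)\Big),$$
$$\kappa_{i+1}=\kappa_i\wedge\bigwedge_{(A,M)\in P_i}\mathsf{GF}\,\omega_i(A,M).$$

Each $\kappa_i$ is a marker. For $(A,M)\in P_i$, the formula $\omega_i(A,M)$ is consistent, since it belongs to the members of any maximal cluster with that $i$-profile. By Lemma 5.2, every $\kappa_i$ is consistent.

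There are only finitely many possible sets $P_i$. Choose $j<k$ with $P_j=P_k$, and from now on **let $\kappa=\kappa_k$.**

Let $Z$ be a terminal cluster, $A$ its set of types, and $M$ the set of types of its marked states. Then $(A,M)\in P_k=P_j$. We write $\omega_Z$ for $\omega_j(A,M)$. Note that $\vdash\kappa\to\mathsf{GF}\omega_Z$.

**Lemma 8.1.** Let $Z$ be a terminal cluster.

1. If $y$ lies over some $\Delta\ni\omega_Z$, then $y\trianglelefteq z$ for some $z\in Z$.
2. Every marked state reaches a marked state of $Z$.

*Proof.* (1) Every $y'\succeq y$ has its type in $A$. Since $\vdash\kappa\to\kappa_j$, the type is in $M$ if $y'$ is marked. Relate each such $y'$ to the states of $Z$ that have the same type and are marked if $y'$ is. Every $y'\succeq y$ has a partner, and $Z$ is a reflexive cluster, so this is a simulation.

(2) A marked state lies over a set containing ${\bigcirc}\mathsf F\omega_Z$. By Lemma 7.7, it reaches a state $y$ as in item 1. By Lemma 7.3(1), it reaches some $z\in Z$, which is marked by (S3). ∎

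**Proposition 8.2 (core).** There is a non-empty set $H$ of marked states with the following properties.

1. $H$ is closed under $\mapsto$, and every state of $H$ reaches every state of $H$.
2. $H$ meets every terminal cluster. In particular, every state $x$ has some $s\succ x$ in $H$.
3. If $x_0,\dots,x_n$ is a path and $x_0\prec s_0\in H$, then there is a path $s_0,\dots,s_n$ in $H$ with $x_i\prec s_i$ for all $i$.

*Proof.* Marked states exist because $\kappa$ is consistent. Fix a terminal cluster $Z_0$, and let $R(x)$ be the set of states that $x$ reaches. By Lemma 8.1, $Z_0$ has marked states, and $R(x)\cap Z_0\ne\varnothing$ for every marked $x$. Choose a marked $z\in Z_0$ for which the finite set $R(z)\cap Z_0$ is minimal under inclusion. Choose $z_*$ in this set, and let $H=R(z_*)$.

The set $H$ is closed under $\mapsto$ and consists of marked states. Any $y\in H$ reaches a marked $z'\in Z_0$. Since $R(z')\subseteq R(z)$, minimality gives $z_*\in R(z')$. So $y$ reaches $z_*$, and hence every state of $H$. This proves item 1.

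Item 2 is Lemma 8.1(2), applied to $z_*$. The types of marked states contain $\mathsf o$, so item 3 follows from the strict case of (S4). ∎

## 9 Metric $d$-completeness

**Proposition 9.1.** Let $\varphi$ be consistent with a theory $\Lambda_0$, and let $\Sigma$ consist of the subformulas of $\varphi$, $\top$ and $\mathsf o$. Then $\varphi$ is satisfied in a model such that:

1. the space is homeomorphic to $\mathbb Q$, and the system is chaotic and has a dense orbit;
2. $\|\mathsf o\|$ is a skeleton;
3. at every point, the true formulas of $\Sigma$ are those in some maximal $\Lambda_0$-consistent set.

*Proof.* By Lemma 5.1 we may pass to a decisive theory and use the states and the core $H$ constructed above.

We build a countable set $X$, a map $f\colon X\to X$, and a labelling $\lambda$ of $X$ by states. The labels along each orbit will form a realising path. We also build a forest on $X$. Each point has at most one *parent*, and each edge has a positive integer *weight*. We maintain the following conditions for every child $v$ of $u$, where $m$ is the weight of the edge.

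- **(F1)** $\lambda(u)\prec\lambda(v)$.
- **(F2)** If $m\ge2$, then either $f(v)=f(u)$, or $f(v)$ is a child of $f(u)$ with weight $m-1$.

*The first stage.* Start with two disjoint orbits without repetitions, and no edges. The first is labelled by a realising path whose initial type contains $\varphi$. The second, the *main orbit*, is labelled by a path in $H$ in which every finite path in $H$ occurs infinitely often. Such a path exists by Proposition 8.2(1), and it is realising by Corollary 7.8.

*Later stages.* To *attach* distinct points $v_0,\dots,v_{n-1}$ to $u$ with weight $m\geq n$ is to make $v_i$ a child of $f^i(u)$ with weight $m-i$, for each $i<n$. We do this only if the $v_i$ lie on no edge so far and differ from $u,\dots,f^{n-1}(u)$. Thus the graph remains a forest.

For each point $u$ and each $m\ge1$ there are tasks of three kinds. Each stage carries out one task, adding countably many points and finitely many edges. The values of $f$ and $\lambda$ at existing points never change. By the usual bookkeeping, every task is carried out at some stage.

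**(a)** *For each state $s_0\succ\lambda(u)$, add a child of $u$ with label $s_0$ and weight $m$.* Use (S4) to choose a path $s_0,s_1,\dots$ with $s_i\succeq\lambda(f^iu)$. Continue as long as $i<m$ and $s_i\succ\lambda(f^iu)$.

If this succeeds for all $i<m$, extend $s_0,\dots,s_{m-1}$ to a realising path. Add a new orbit without repetitions that carries these labels, and attach its first $m$ points to $u$ with weight $m$.

Otherwise there is a first $n<m$ at which $s_n\succ\lambda(f^nu)$ fails. Then $s_n=\lambda(f^nu)$ and $\mathsf o\notin\ell(s_{n-1})$. Add new points $v_0,\dots,v_{n-1}$ with labels $s_0,\dots,s_{n-1}$. Put $f(v_i)=v_{i+1}$ for $i<n-1$, and $f(v_{n-1})=f^n(u)$. Attach these points to $u$ with weight $m$.

**(b)** *Add a periodic child of $u$ with weight $m$.* By Proposition 8.2, there is a path $s_0,\dots,s_{m-1}$ in $H$ with $s_i\succ\lambda(f^iu)$. Extend it to a closed path in $H$ of length at least $m$. Arrange that, for each $\mathsf G\psi\in\Sigma$, the closed path visits a state omitting $\psi$, if $H$ has such a state. Its infinite repetition is then realising by Corollary 7.8. Add a new periodic orbit with these labels, and attach its first $m$ points to $u$ with weight $m$.

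**(c)** *Make a point of the main orbit a child of $u$ with weight $m$.* Take $s_0,\dots,s_{m-1}$ as in (b). This path labels infinitely many segments of the main orbit. One of them avoids all existing edges and the points $u,\dots,f^{m-1}(u)$. Attach it to $u$ with weight $m$.

All three tasks preserve (F1) and (F2).

*The metric.* If distinct points $u,v$ are joined in the final forest, put $\delta(u,v)=2^{-m}$, where $m$ is the least weight on the path between them. If they are not joined, put $\delta(u,v)=1$. This defines an ultrametric. By (F2), $\delta(fu,fv)\le2\delta(u,v)$, so $f$ is continuous.

A sufficiently small ball about $u$ consists of $u$ and descendants of $u$. So (F1) and task (a) give the following.

- **(N1)** Every $v\ne u$ sufficiently close to $u$ has $\lambda(v)\succ\lambda(u)$.
- **(N2)** For each $s\succ\lambda(u)$, the point $u$ is a limit of other points with label $s$.

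Thus $X$ is countable and crowded, and hence homeomorphic to $\mathbb Q$ by Sierpiński's theorem [23]. Tasks (b) and (c) make the periodic points and the main orbit dense. By Lemma 2.4(2), the system is chaotic.

*The valuation.* Write $\ell(u)$ for $\ell(\lambda(u))$. Let a variable, or $\mathsf o$, be true at $u$ iff it belongs to $\ell(u)$. The set $\|\mathsf o\|$ is invariant by (S3), and it contains the main orbit. A point acquires an additional preimage only in the second case of task (a), and that preimage is outside $\|\mathsf o\|$. So $f$ is injective on $\|\mathsf o\|$, which is therefore a skeleton.

It remains to show, by induction on $\psi\in\Sigma$, that $u\in\|\psi\|$ iff $\psi\in\ell(u)$. The Boolean cases are immediate. The temporal cases follow from (S1), (S2) and the fact that orbits are labelled by realising paths. The case of $\Diamond$ follows from (N1), (N2), (D1) and saturation.

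Consider $\Diamond^\infty\Phi\in\Sigma$, and let $A=\{u:\Diamond^\infty\Phi\in\ell(u)\}$. For $u\in A$, saturation gives a reflexive cluster $C\succ\lambda(u)$ in which each member of $\Phi$ occurs. The types in $C$ contain $\Diamond^\infty\Phi$. By (N2), the truth sets of the members of $\Phi$ are tangled in $A$. Hence $A\subseteq\|\Diamond^\infty\Phi\|$.

Conversely, suppose that these truth sets are tangled in some $B\ni u$. Among the points $v\in B$ with $\lambda(v)\succeq\lambda(u)$, choose one whose label lies in a cluster $C$ that is as high as possible. This can be done because moments are finite. By (N1), for each $\psi\in\Phi$ there is $v_\psi\in B\cap\|\psi\|$ with $\lambda(v_\psi)\succ\lambda(v)$. By the choice of $v$, we have $\lambda(v_\psi)\in C$. So $C$ is reflexive, $C\succ\lambda(u)$, and each member of $\Phi$ occurs in $C$. By (D2), $u\in A$. ∎

We can now prove the main theorem.

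**Theorem 9.2.** For every formula $\varphi$, the following are equivalent. In items 2–4, the constant $\mathsf o$ ranges over all skeletons.

1. $\varphi$ is a theorem of $\mathbf{Ch}$.
2. $\varphi$ is valid on all chaotic systems.
3. $\varphi$ is valid on all crowded systems with a dense orbit.
4. $\varphi$ is valid on all chaotic systems on $\mathbb Q$ with a dense orbit.

In particular, a pure formula is valid on all chaotic systems iff it is a theorem of $\mathbf{Ch}$.

*Proof.* Item 1 implies items 2 and 3 by Lemma 2.4 and Proposition 3.3. Each of these implies item 4. If item 1 fails, then so does item 4, by Proposition 9.1 applied to $\neg\varphi$. The last claim holds because every chaotic system has a skeleton. ∎

**Theorem 9.3.** $\mathbf{ChI}$ is sound and complete for chaotic immersions. $\mathbf{ChS4}$ is sound and complete for chaotic systems in the closure semantics. Both logics are complete already for injective chaotic maps of $\mathbb Q$.

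*Proof.* Soundness is Proposition 3.3. Let $\Lambda_0$ be the least theory containing $\mathsf o$ and, in the case of $\mathbf{ChS4}$, all instances of T. A pure formula $\varphi$ that is consistent in the given logic is consistent with $\Lambda_0$, since we may replace $\mathsf o$ by $\top$ throughout a derivation. In the model of Proposition 9.1 we have $\|\mathsf o\|=X$, so $f$ is injective. This settles $\mathbf{ChI}$.

In the case of $\mathbf{ChS4}$, the theory $\Lambda_0$ contains $\psi\to\Diamond\psi$ and, by Ind, $\bigwedge\Phi\to\Diamond^\infty\Phi$. By item 3 of the proposition, these implications hold throughout the model whenever $\Diamond\psi,\Diamond^\infty\Phi\in\Sigma$. The first gives $c\|\psi\|=d\|\psi\|$. The second, together with (1) and the closedness of $d^\infty$, shows that $c^\infty$ and $d^\infty$ agree on the truth sets of the members of $\Phi$. By induction, the two semantics agree on $\Sigma$. ∎

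**Corollary 9.4.** The pure logic of chaotic systems equals the pure logic of crowded systems with a dense orbit. It is recursively enumerable and undecidable. The same holds for its fragment built from $\dot\Diamond$, $\bigcirc$ and $\mathsf G$.

*Proof.* Only undecidability remains. Satisfiability of formulas in this fragment over arbitrary dynamic topological systems is undecidable [17], and each satisfiable formula is satisfiable on $\mathbb Q$ [8].

Given $\varphi$, take a fresh variable $p$. Form $\varphi^*$ by recursively replacing $\dot\Diamond\psi$ with $\dot\Diamond(\mathsf Gp\wedge\psi)$. On the invariant set $\|\mathsf Gp\|$, the formula $\varphi^*$ says that $\varphi$ holds in this subsystem. Any system $\langle\mathbb Q,f\rangle$ embeds in the shift on $\mathbb Q^{\mathbb N}$ by sending $x$ to $(f^nx)_n$, and this shift is chaotic. We may let $p$ denote the image. Hence $\varphi$ is satisfiable iff $\mathsf Gp\wedge\varphi^*$ is satisfiable in a chaotic system. ∎

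The core also allows us to treat mixing. For $r\geq1$, consider the scheme

- **Mix$_r$:** $\boxdot\big(\varphi\wedge\mathsf G(\varphi\to{\bigcirc}^r\varphi)\big)\to\neg\mathsf E\neg\varphi$.

It is not valid on all chaotic systems: Mix$_2$ fails on the product of the binary shift with a cycle of length two.

**Theorem 9.5.** Each of $\mathbf{Ch}$, $\mathbf{ChI}$ and $\mathbf{ChS4}$, extended by all the schemes Mix$_r$, is sound and complete for the mixing members of its class of chaotic systems.

*Proof.* If the antecedent of Mix$_r$ holds at some point, there is a non-empty open $U$ with $f^{nr}[U]\subseteq\|\varphi\|$ for all $n$. In a mixing system $\|\varphi\|$ is then dense. This proves soundness.

For completeness it suffices to make the model of Proposition 9.1 mixing when $\Lambda_0$ contains these schemes. Let $r$ be the greatest common divisor of the lengths of closed paths in $H$. As in any strongly connected graph, the states of $H$ can be given *phases* in $\mathbb Z/r$ so that each step adds $1$. Two states of $H$ are then joined by paths of every sufficiently large length congruent to the difference of their phases.

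We claim that every terminal cluster $Z$ contains states of $H$ of every phase. Let $R$ be the set of states reached from $Z$ by paths whose length is a positive multiple of $r$. It is upward closed. Put $\theta={\bigcirc}^r\theta_R$. By Lemma 7.3(2), $\vdash\theta\to{\bigcirc}^r\theta$.

Let $K$ be a maximal cluster of $W$ with the same labels as $Z$, and let $\Gamma\in K$. By Lemma 5.5(1), $\Gamma$ together with representatives of all labels in $K$ forms a diagram with a single reflexive cluster. Saturating it gives a state $y$ over $\Gamma$ with $z\trianglelefteq y$ for some $z\in Z$. By Lemma 7.3, $\theta\in\Gamma$. Thus the members of $K$ contain $\boxdot\theta$, and by Mix$_r$ they contain $\neg\mathsf E\neg\theta$. Since the theory is decisive, $\boxdot\neg\theta$ is inconsistent.

The formula ${\bigcirc}^{r+1}\omega_Z$ is consistent, because $\kappa$ is consistent and implies $\mathsf{GF}\omega_Z$. By C, it implies $\boxdot{\bigcirc}^{r+1}\omega_Z$. It is therefore consistent with $\theta$, and so $\theta_R\wedge{\bigcirc}\omega_Z$ is consistent. By Lemmas 7.3 and 8.1(1), some path from $Z$ to $Z$ has length congruent to $1$ modulo $r$. By Proposition 8.2(3), every state of $H\cap Z$ begins a path in $H$ of the same length that ends in $Z$. This proves the claim.

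Now take points $u,u'$ and $m\ge1$. Choose a path of $m$ states in $H$ lying above the labels of $u,\dots,f^{m-1}(u)$. By the claim, we can also choose $r$ such paths for $u'$, one starting in each phase. For every sufficiently large $n$, there is a realising path in $H$ that begins with the path for $u$ and continues, at position $n$, with one of the paths for $u'$.

For each such $n$, add a further task to the construction. It creates a new orbit with these labels and attaches the two segments to $u$ and $u'$ with weight $m$. This yields a point $v$ with $\delta(v,u)=\delta(f^nv,u')=2^{-m}$. The resulting system is mixing, and the rest of the proof is unchanged. ∎

## 10 Naming the periodic points

Theorem 9.2 lets $\mathsf o$ denote any skeleton. It is natural to ask for the logic in which it always denotes the set of periodic points. That logic has no recursive axiomatisation.

**Theorem 10.1.** Interpret $\mathsf o$ as the set of all periodic points. Let $\mathcal C$ be any class of systems that contains all chaotic systems on the Cantor space. Then the set of formulas valid on $\mathcal C$ is not recursively enumerable. This holds already for formulas whose only modalities are $\dot\Diamond$, $\bigcirc$ and $\mathsf G$.

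*Proof.* Let $\mathcal M$ be a deterministic two-counter machine, started in state $q_0$ with empty counters. We may assume that it empties both counters before entering its halting state $q_h\neq q_0$. We compute a formula $\varphi_{\mathcal M}$ that is satisfiable in $\mathcal C$ iff $\mathcal M$ halts. The theorem follows, since non-halting is not recursively enumerable.

Add a third counter, which is decremented whenever another counter is incremented, and conversely. Add also a transition from $q_h$ to $q_0$ that changes no counter. Each transition now has an effect $(e_1,e_2,e_3)\in\{-1,0,1\}^3$ with sum $0$, and it may require one counter to be zero.

For $i=1,2,3$ take variables $a_i,b_i$. Put $T_i\psi=\dot\Diamond(a_i\wedge\dot\Diamond(b_i\wedge\psi))$ and $\mathrm{pos}_i=T_i\top$. The *value* of counter $i$ at a point $x$ is
$$v_i(x)=\sup\{n:x\in\|T_i^n\top\|\}\in\mathbb N\cup\{\infty\}.$$
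Define
$$\begin{aligned}
\varepsilon_i^{0}&=\boxdot\big((a_i\to{\bigcirc}a_i)\wedge(b_i\to{\bigcirc}b_i)\big),\\
\varepsilon_i^{1}&=\varepsilon_i^0\wedge{\bigcirc}\mathrm{pos}_i\wedge\boxdot(b_i\to{\bigcirc}\mathrm{pos}_i),\\
\varepsilon_i^{-1}&=\mathrm{pos}_i\wedge\boxdot\big((b_i\wedge\mathrm{pos}_i\to{\bigcirc}b_i)\wedge(a_i\wedge\dot\Diamond(b_i\wedge\mathrm{pos}_i)\to{\bigcirc}a_i)\big).
\end{aligned}$$
We claim that
$$x\in\|\varepsilon_i^e\|\quad\text{implies}\quad v_i(fx)\ge v_i(x)+e.\tag{2}$$
Let $U$ be an open neighbourhood of $x$ on which the implications under $\boxdot$ hold. By continuity, $U\cap S\subseteq f^{-1}S'$ implies $U\cap c(S)\subseteq f^{-1}c(S')$. Induction on $n\ge1$ then gives $U\cap\|T_i^n\top\|\subseteq f^{-1}\|T_i^{n+e}\top\|$ in each of the three cases. The remaining case, where $v_i(x)=0$ and $e=1$, is covered by the conjunct ${\bigcirc}\mathrm{pos}_i$.

Use the control states as variables, and let $\hat q$ say that $q$ is the only one that is true. For a transition $\pi$ from $q$ to $q'$, let $\mathrm{step}_\pi$ be $\hat q\wedge{\bigcirc}\hat q'\wedge\bigwedge_i\varepsilon_i^{e_i}$. If $\pi$ requires counter $i$ to be zero, add the conjunct $\neg\mathrm{pos}_i$. Finally, put
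$$\varphi_{\mathcal M}=\mathsf o\wedge\hat q_0\wedge\neg\mathrm{pos}_1\wedge\neg\mathrm{pos}_2\wedge\mathsf F\neg\mathrm{pos}_3\wedge\mathsf F\hat q_h\wedge\mathsf G\bigvee_\pi\mathrm{step}_\pi .$$

Suppose that $\varphi_{\mathcal M}$ holds at $x$. Then $x$ is periodic. Each $v_i$ vanishes somewhere on its orbit and, by (2), drops by at most one per step. So all values on the orbit are finite. By (2) again, $v_1+v_2+v_3$ never decreases along the orbit, so it is constant. Hence every inequality (2) along the orbit is an equality. The orbit therefore traces the run of $\mathcal M$ until it visits $q_h$, and $\mathcal M$ halts.

Conversely, suppose that $\mathcal M$ halts. Start the third counter at the largest value that the sum of the other two takes during the run. This gives a periodic run in which the third counter vanishes at some time.

For each position $t$ in one period, form a finite poset with a root $r_t$ and three disjoint chains above it. The $i$th chain has twice as many elements as the value of counter $i$ at time $t$. Its elements satisfy $a_i,b_i,a_i,b_i,\dots$, read from the bottom up. The root satisfies the current control state. Let $P$ be the disjoint union of these posets.

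Define a monotone map on $P$ by sending each root to the next root. Send the $n$th element of a chain to the $n$th element of the corresponding chain at the next time. If there is no such element, use the top of that chain, or the root if the chain is empty. Read $\dot\Diamond$ as the Kripke diamond of $P$. Then $r_0$ satisfies every conjunct of $\varphi_{\mathcal M}$ other than $\mathsf o$.

As in [13], we pass to the space $Y\subseteq P^{\mathbb N}$ of non-decreasing sequences, with the map acting coordinatewise. This space is compact. Sending a sequence to its eventual value commutes with the dynamics, and it is continuous and open for the up-set topology on $P$. Pulling back the valuation therefore preserves truth. So $\varphi_{\mathcal M}$ holds at the constant sequence $r_0$, which is periodic.

Finally, send each point of $Y$ to its orbit. This embeds $Y$ as a closed invariant subset of the shift on $Y^{\mathbb N}$, which is a chaotic system on a Cantor space. Make all variables false outside the image. Formulas beginning with $T_i$ keep their truth sets, and the implications under $\boxdot$ hold vacuously outside the image. Hence $\varphi_{\mathcal M}$ is still satisfied. ∎

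## 11 Conclusion

We have axiomatised Devaney chaos on metric spaces in the language with Cantor derivative, tangled derivative, 'next' and 'henceforth'. The axioms express transitivity, dense recurrence, and injectivity on a dense invariant set. Periodic points can be added to a model of these axioms without changing the truth of a given formula. Once they can be named exactly, recursive axiomatisability is lost.

Two questions are not settled here. The first is whether the constant $\mathsf o$ can be replaced by finitely many pure schemes for arbitrary chaotic maps in the derivative semantics, as it can for immersions and in the closure semantics. The second concerns compact chaotic systems. Example 4.3 shows that their logic is strictly stronger than the pure fragment of $\mathbf{Ch}$, and an axiomatisation would have to combine the recurrent core with a Baire category principle.
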